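\documentclass[11pt]{amsart}

\usepackage{amssymb, amsfonts, amsmath, amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hQ}{\widehat{\mathbb{Q}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\W}{\overline{\mathbf{W}}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Rational homotopy types and coassociative chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

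\begin{abstract}
The cobar construction on the rational singular chains detects whether a given map is a $\pi_1$-rational homotopy equivalence. We show that it also classifies spaces. Two path-connected spaces are $\pi_1$-rationally equivalent if and only if their cobar constructions are quasi-isomorphic, as associative dg algebras, in a way that preserves on homology the fundamental group and the decomposition indexed by it. There is no finiteness or nilpotence hypothesis. This extends a theorem of Campos, Petersen, Robert-Nicoud and Wierstra to arbitrary fundamental groups. The condition on the decomposition cannot be dropped for any nontrivial group. For spaces with universal cover of finite type and fundamental group $G\subset GL_n(\Z)$, it can be dropped exactly when all nontrivial conjugacy classes of $G$ are infinite.
\end{abstract}

\maketitle

\section{Introduction}

The singular chains on a space form a coassociative coalgebra which is cocommutative up to coherent homotopies, and the algebraic models of rational homotopy theory are built on this cocommutativity. A folklore problem asked whether it is really needed to tell rational homotopy types apart. Campos, Petersen, Robert-Nicoud and Wierstra proved that it is not, for simply connected spaces and for nilpotent spaces of finite type \cite{CPRW24}; the corresponding statement about formality is due to Saleh \cite{S17}. Here we study the problem for spaces with arbitrary fundamental group.

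All spaces are pointed and path-connected, and $\tilde X$ is the universal cover of $X$. A map is a \emph{$\pi_1$-rational homotopy equivalence} if it induces isomorphisms on $\pi_1$ and on $\pi_n\otimes\Q$ for $n\geq 2$. Two spaces are \emph{$\pi_1$-rationally equivalent} if a zig-zag of such maps connects them. This is the relation given by the fiberwise $\Q$-completion of Bousfield and Kan \cite{BK72}, and it was studied in \cite{GHT00}.

Write $A(X)=\Omega C_*(X;\Q)$ for the cobar construction on the pointed normalized singular chains. It depends only on the Alexander--Whitney coproduct, and it models the chains on the based loop space \cite{RZ18}. In particular $H_0(A(X))=\Q[\pi_1X]$, and
\begin{equation}\label{decomp}
H_*(A(X))=\bigoplus_{g\in\pi_1X}H_*(\Omega_gX;\Q),
\end{equation}
where $\Omega_gX$ is the space of loops in the class $g$.

Rivera, Wierstra and Zeinalian proved that a map is a $\pi_1$-rational homotopy equivalence if and only if it induces a quasi-isomorphism on $A(-)$ \cite{RWZ19}. Their result requires a map of spaces to be given. To obtain a complete invariant, they later replaced the dg coalgebra by the simplicial cocommutative coalgebra of chains, which retains all of the cocommutativity \cite{RWZ22}.

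We call a zig-zag of quasi-isomorphisms of dg algebras between $A(X)$ and $A(Y)$ an \emph{$\Omega$-equivalence} between $X$ and $Y$. It is \emph{marked} if the induced map on $H_0$ takes $\pi_1X$ onto $\pi_1Y$. A marking is needed because $\Q[G]$ does not determine $G$. The \emph{coassociative chains problem} is the following question.

\begin{question}\label{question}
Suppose there is a marked $\Omega$-equivalence between $X$ and $Y$. Must $X$ and $Y$ be $\pi_1$-rationally equivalent?
\end{question}

We say that $X$ is \emph{determined by its chains} if the answer is yes for every $Y$. Our main result says that the only information that can be missing is the decomposition \eqref{decomp}, and that it is needed only on homology.

\begin{theorem}\label{main}
Let $X$ and $Y$ be pointed path-connected spaces and let $\alpha:\pi_1X\to\pi_1Y$ be an isomorphism. The following are equivalent:
\begin{enumerate}
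\item There is a zig-zag of $\pi_1$-rational homotopy equivalences between $X$ and $Y$ which induces $\alpha$.
\item There is an $\Omega$-equivalence which induces $\Q[\alpha]$ on $H_0$ and an isomorphism of Hopf algebras on homology.
\item There is an $\Omega$-equivalence which induces $\Q[\alpha]$ on $H_0$ and takes $H_*(\Omega_gX;\Q)$ to $H_*(\Omega_{\alpha(g)}Y;\Q)$ for every $g$.
\end{enumerate}
\end{theorem}

For simply connected spaces the conditions in (3) are empty, and we recover \cite[Corollary 0.20]{CPRW24}. There are two further situations in which nothing beyond the marking is required. Denote by $\FC(G)$ the normal subgroup of elements of $G$ whose conjugacy class is finite. We say $\tilde X$ has \emph{finite type} if each $H_i(\tilde X;\Q)$ is finite dimensional.

\begin{theorem}\label{rigid}
A space $X$ is determined by its chains in each of the following cases:
\begin{enumerate}
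\item The group $\pi_1X$ acts nilpotently on each $H_i(\tilde X;\Q)$.
\item The space $\tilde X$ has finite type and $\FC(\pi_1X)$ acts nilpotently on each $H_i(\tilde X;\Q)$.
\end{enumerate}
\end{theorem}

In (1) the group $\pi_1X$ itself is arbitrary. In general, however, Question \ref{question} has a negative answer.

\begin{theorem}\label{counter}
Let $G$ be any nontrivial group.
\begin{enumerate}
\item There are spaces $X$ and $Y$ with fundamental group $G$, related by a marked $\Omega$-equivalence, such that the coalgebras $H_*(\tilde X;\Q)$ and $H_*(\tilde Y;\Q)$ are not isomorphic.
\item If $\FC(G)\neq 1$ and some subgroup of finite index in $G$ is residually a finite $2$-group, then these coalgebras may be taken to be finite dimensional.
\item If $G=\Z^2$, they may be taken to be finite dimensional and non-isomorphic even over $\mathbb C$.
\end{enumerate}
\end{theorem}

For $G=\Z$ there are examples among closed $5$-manifolds. In (3), the cubic forms of the two universal covers are the permanent and the determinant of a $3\times 3$ matrix. The level $2$ congruence subgroup of $GL_n(\Z)$ is residually a finite $2$-group, so the last two theorems give the following dichotomy.

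\begin{corollary}
Let $G$ be a subgroup of $GL_n(\Z)$. The following are equivalent:
\begin{enumerate}
\item Every space with fundamental group $G$ and universal cover of finite type is determined by its chains.
\item Every nontrivial conjugacy class of $G$ is infinite.
\end{enumerate}
\end{corollary}

Thus (1) holds for the free group of rank two and fails for the free group of rank one.

The argument of \cite{CPRW24} corrects an associative equivalence step by step, using a retraction that comes from the Poincar\'e--Birkhoff--Witt theorem. We borrow this idea, and we use their criterion (Theorem \ref{cprw}) to pass from a grading on homology to a grading on chains. Their comparison with dg Lie algebras sees only a completion of the space, which may destroy the fundamental group. In section 3 we work with free groups instead, and show that an isomorphism of relatively completed group algebras has a \emph{canonical} group-like part, natural in all diagrams. In section 4 we apply this to simplicial groups and prove Theorems \ref{main} and \ref{rigid}. In section 5 we prove Theorem \ref{counter}.

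\section{Algebraic Preliminaries}

We work over $\Q$. All algebras are associative and unital, and dg algebras are non-negatively graded. We pass freely between spaces and simplicial sets. We refer to \cite{LV12} for bar and cobar constructions and for $A_\infty$-algebras.

\subsection{The cobar construction and loop groups}

A map of conilpotent dg coalgebras is an \emph{$\Omega$-quasi-isomorphism} if its cobar construction is a quasi-isomorphism. Every term of a marked $\Omega$-equivalence is augmented through its $H_0$. The bar construction therefore turns a marked $\Omega$-equivalence into a zig-zag of $\Omega$-quasi-isomorphisms between $C_*(X;\Q)$ and $C_*(Y;\Q)$.

Let $\cN$ denote the normalized complex of a simplicial group, with $\cN_n=\bigcap_{i\geq1}\ker d_i$. Let $\W$ be the classifying space functor. If $\cG$ is a simplicial group with $\W\cG\simeq X$, then by \cite{RZ18} the dg algebras $A(X)$ and $\cN\Q[\cG]$ are quasi-isomorphic. Under this identification, \eqref{decomp} is the decomposition of $\cG$ into components. We also use the standard isomorphism of $\pi_1X$-modules
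\begin{equation}\label{tor}
H_*(\tilde X;\Q)\cong \operatorname{Tor}^{A(X)}_*(\Q[\pi_1X],\Q).
\end{equation}

\subsection{Algebras graded by a group}\label{graded}

Let $\Gamma$ be a group. A dg or simplicial algebra $A$ is \emph{$\Gamma$-graded} if it splits as $A=\bigoplus_\gamma A_\gamma$, compatibly with the differential or the simplicial operators, with $1\in A_e$ and $A_\gamma A_\delta\subset A_{\gamma\delta}$. Both kinds of graded algebras have the usual model structures, created on underlying complexes \cite{Q67}. Cofibrant replacements and factorizations may be built by freely adjoining homogeneous generators.

The functor $\cN$ from simplicial algebras to dg algebras is a right Quillen equivalence \cite{SS03}. Its left adjoint is presented by generators and relations which are homogeneous for any $\Gamma$-grading, so the adjunction restricts to $\Gamma$-graded algebras. A graded cell algebra is in particular a cell algebra, so the restricted adjunction is also a Quillen equivalence.

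\begin{theorem}[\cite{CPRW24}, Theorem 1.7]\label{cprw}
Let $\mathfrak h\subset\mathfrak g$ be complete filtered dg Lie algebras over a field of characteristic zero. Suppose there is a retraction $\mathfrak g\to\mathfrak h$ of filtered dg $\mathfrak h$-modules. If two Maurer--Cartan elements of $\mathfrak h$ are gauge equivalent in $\mathfrak g$, then they are gauge equivalent in $\mathfrak h$.
\end{theorem}

\subsection{Completions of free groups}

Let $R$ be a free group, of any rank, and let $E$ be the completion of $\Q[R]$ at its augmentation ideal. We recall some facts from \cite[Appendix A]{Q69}. The algebra $E$ is a complete Hopf algebra, with a filtration $E\supset I\supset I^2\supset\cdots$ whose associated graded algebra is the tensor algebra on $R^{ab}\otimes\Q$. Let $\n\subset I$ be the primitive elements and $\widehat R$ the group-like elements. Then $\exp:\n\to\widehat R$ is a bijection, $\n\to I/I^2$ is onto, and $\widehat R$ is the $\Q$-completion of $R$.

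The \emph{first Eulerian idempotent} is the linear map
\[
\rho=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,\mu^{(k)}\circ(\id-\epsilon)^{\otimes k}\circ\Delta^{(k)}:E\to E,
\]
where $\mu^{(k)}$ and $\Delta^{(k)}$ are the $k$-fold product and coproduct. It preserves each $I^n$ and commutes with maps of complete Hopf algebras. It sends $r\in R$ to $\log r$ and fixes $\n$, so it is a retraction of $E$ onto $\n$.

\begin{theorem}[\cite{BK72}, IV.4.1, II.5.1, V.3]\label{bk} ${}$
\begin{enumerate}
\item If $\cR$ is a degreewise free simplicial group, then $\W\cR\to\W\widehat\cR$ is naturally equivalent to the $\Q$-completion $\W\cR\to\Q_\infty\W\cR$.
\item Let $Z\to Z'\to Z''$ be a fibration of connected spaces. Suppose that $Z$ is simply connected and that $\pi_1Z''$ acts nilpotently on each $H_i(Z;\Q)$. Then the map from $Z$ to the homotopy fiber of $\Q_\infty Z'\to\Q_\infty Z''$ is a rationalization.
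\end{enumerate}
\end{theorem}

In \cite{BK72}, part (1) is stated for Kan loop groups. The general case follows because completion preserves weak equivalences of degreewise free simplicial groups. Indeed, such a map is a weak equivalence on abelianizations, hence on their rational Lie powers, which are the layers of the tower defining the completion.

\section{Isomorphisms of completed group algebras}

Fix a group $\Gamma$. Let $A$ be a $\Gamma$-graded algebra with a graded surjection $A\to\Q[\Gamma]$, whose kernel we denote by $J$. Define
\[
\widehat A=\bigoplus_{\gamma\in\Gamma}\varprojlim_n\,(A/J^n)_\gamma ,
\]
and write $J^n$ also for the kernel of $\widehat A\to A/J^n$. A \emph{morphism} between such completions is a graded, filtration-preserving algebra map over $\Q[\Gamma]$. The homogeneous elements of $\widehat A$ which map into $\Gamma\subset\Q[\Gamma]$ form a group $A^\sharp$.

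Let $F$ be a free group with a surjection onto $\Gamma$, and let $R$ be the kernel. For $A=\Q[F]$ we write $\hQ[F]$ and $F^\sharp$ in place of $\widehat A$ and $A^\sharp$. The component $\hQ[F]_e$ is the algebra $E$ of the previous section, and $(J^n)_e=I^n$. Morphisms $\hQ[F]\to\widehat A$ are the same as homomorphisms $F\to A^\sharp$ over $\Gamma$. Put
\[
P(F)=I/I^2=R^{ab}\otimes\Q,
\]
which is a $\Q[\Gamma]$-module under conjugation. The associated graded algebra of $\hQ[F]$ is $T(P(F))\rtimes\Gamma$. Hence a morphism $\varphi:\hQ[F]\to\hQ[F']$ is an isomorphism if and only if $P(\varphi)$ is.

\begin{definition}
The \emph{relative completion} of $F$ is the subgroup $\widehat F=\widehat R\cdot F$ of $F^\sharp$. A morphism $f:\hQ[F]\to\hQ[F']$ is \emph{group-like} if $f(F)\subset\widehat{F'}$.
\end{definition}

The group $\widehat F$ is an extension of $\Gamma$ by $\widehat R$. A group-like morphism restricts to a map of complete Hopf algebras $E\to E'$, and so to a homomorphism $\widehat F\to\widehat{F'}$. Composites of group-like morphisms are group-like, and so is the inverse of a group-like isomorphism.

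\begin{theorem}\label{polar}
To every isomorphism $\varphi:\hQ[F]\to\hQ[F']$ one can assign a group-like isomorphism $f_\varphi:\hQ[F]\to\hQ[F']$ so that the following hold:
\begin{enumerate}
\item $f_{\id}=\id$.
\item Let $\varphi_i:\hQ[F_i]\to\hQ[F_i']$ be isomorphisms for $i=1,2$, and let $d:F_1\to F_2$ and $d':F_1'\to F_2'$ be homomorphisms over $\Gamma$. If $\varphi_2d=d'\varphi_1$, then $f_{\varphi_2}d=d'f_{\varphi_1}$.
\end{enumerate}
\end{theorem}

Before giving the proof we set up some notation. Let $n\geq1$. A graded linear map $T$ between two completions \emph{has order $n$} if its image lies in $J^{n+1}$ and $T(J^k)\subset J^{k+n}$ for all $k\geq1$. Such a map also has every smaller order. Orders add under composition, and composing with a morphism on either side preserves the order. If two morphisms out of $\hQ[F]$ agree modulo $J^{n+1}$ on a basis of $F$, then their difference has order $n$, as one sees by telescoping a product of $k$ elements of $J$. The maps $\exp$ and $\log$ give inverse bijections between derivations of order $1$ and automorphisms $u$ such that $u-\id$ has order $1$.

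Let $d:F\to F'$ be a homomorphism over $\Gamma$. A \emph{$d$-derivation} is a map $D:\hQ[F]\to\hQ[F']$ of order $1$ with $D(ab)=D(a)d(b)+d(a)D(b)$. The formula
\[
c_D(x)=D(x)\,d(x)^{-1}\qquad(x\in F)
\]
identifies $d$-derivations of order $n$ with crossed homomorphisms from $F$ to $I^{n+1}\subset E'$, where $x$ acts by conjugation by $d(x)$. This conjugation is a Hopf algebra automorphism, so it commutes with $\rho$. We may therefore define a $d$-derivation $\rho D$ by
\[
c_{\rho D}=\rho\circ c_D.
\]
The operation $D\mapsto\rho D$ is linear and idempotent, and it preserves the order. For derivations $m$ of $\hQ[F]$ and $m'$ of $\hQ[F']$ we have $c_{dm}=d\circ c_m$ and $c_{m'd}=c_{m'}\circ d$. Hence
\begin{equation}\label{natural}
\rho(d\,m)=d\,(\rho m),\qquad \rho(m'd)=(\rho m')\,d .
\end{equation}

\begin{proof}[Proof of Theorem \ref{polar}]
We first show that $\varphi$ has a factorization
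\begin{equation}\label{factor}
\varphi=\exp(m)\circ f,
\end{equation}
where $f$ is a group-like isomorphism and $m$ is a derivation of $\hQ[F']$ of order $1$ with $\rho m=0$.

For each $x$ in a basis of $F$, write $\varphi(x)=(1+v)y$ with $y\in F'$ and $v\in I$. Choose $\xi\in\n$ with $\xi\equiv v$ modulo $I^2$, and put $f_1(x)=\exp(\xi)y$. Then $f_1$ is group-like and $\varphi-f_1$ has order $1$. In particular $P(f_1)=P(\varphi)$, so $f_1$ is an isomorphism.

Suppose inductively that $f_n$ is a group-like isomorphism, that $\varphi-f_n$ has order $1$, and that $D=\rho m_n$ has order $n$, where $m_n=\log(\varphi f_n^{-1})$. Define a group-like automorphism $g$ of $\hQ[F']$ by $g(y)=\exp(c_D(y))\,y$ on a basis of $F'$. On this basis $g$ agrees with $\exp(D)$ modulo $J^{n+2}$. Hence $g\equiv\id+D$ modulo maps of order $n+1$. Put $f_{n+1}=gf_n$. Then
\[
m_{n+1}=\log\bigl(\exp(m_n)\,g^{-1}\bigr)\equiv m_n-D
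\]
modulo derivations of order $n+1$. Since $\rho(m_n-D)=0$, the derivation $\rho m_{n+1}$ has order $n+1$. The difference $f_{n+1}-f_n$ has order $n$, so the $f_n$ converge. Their limit $f$ is group-like because $\widehat{R'}$ is closed, and it satisfies \eqref{factor}.

Now assume the hypothesis of (2), and choose any factorizations $\varphi_i=\exp(m_i)f_i$ as in \eqref{factor}. The morphism $d''=f_2\,d\,f_1^{-1}$ is group-like, and
\[
d''=\exp(-m_2)\,d'\exp(m_1)=\exp(\Theta)(d'),\qquad\text{where }\Theta(T)=Tm_1-m_2T.
\]
The map $D=\Theta(d')$ is a $d'$-derivation, and $\rho D=0$ by \eqref{natural}. Suppose that $D$ has order $n\geq 1$. Since $\Theta$ raises orders by one, $d''\equiv d'+D$ modulo maps of order $n+1$. So for $x\in F_1'$ we have
\[
d''(x)\,d'(x)^{-1}\equiv 1+c_D(x)\pmod{I^{n+2}}.
\]
The left side is a group-like element of $\hQ[F_2']_e$. Taking logarithms shows that $c_D(x)$ is congruent modulo $I^{n+2}$ to a primitive element. Therefore $c_D(x)\equiv\rho(c_D(x))=0$ modulo $I^{n+2}$, and $D$ has order $n+1$. By induction $D=0$. Thus $d''=d'$, that is, $f_2d=d'f_1$.

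Taking $d$ and $d'$ to be identities shows that $f$ in \eqref{factor} is unique. We define $f_\varphi=f$, and (1) and (2) follow.
\end{proof}

\section{Coassociative chains and non-simply-connected rational homotopy types}

In this section we prove the following statement, from which Theorems \ref{main} and \ref{rigid} will follow.

\begin{theorem}\label{general}
Let $X$ and $Y$ be spaces whose fundamental groups are identified with a group $G$. Let $N$ be a normal subgroup of $G$ which acts nilpotently on each $H_i(\tilde X;\Q)$. Suppose that there is an $\Omega$-equivalence which induces the identity of $\Q[G]$ and preserves the $G/N$-grading on homology obtained from \eqref{decomp}. Then $X$ and $Y$ are connected by a zig-zag of $\pi_1$-rational homotopy equivalences which induces the identity of $G$.
\end{theorem}

Put $\Gamma=G/N$. We first lift the grading from homology to chains. We then turn the graded equivalence into an isomorphism of completed simplicial group algebras, to which Theorem \ref{polar} applies.

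\begin{proposition}\label{lift}
Let $A$ and $A'$ be $\Gamma$-graded dg algebras. Let $u:H_*(A)\to H_*(A')$ be a $\Gamma$-graded isomorphism which is induced by a zig-zag of quasi-isomorphisms of ungraded dg algebras. Then $u$ is induced by a zig-zag of quasi-isomorphisms of $\Gamma$-graded dg algebras.
\end{proposition}

\begin{proof}
Use $u$ to identify both homologies with $H$. Homotopy transfer along $\Gamma$-graded contractions gives $\Gamma$-graded minimal $A_\infty$-structures $b$ and $b'$ on $H$, together with $\Gamma$-graded $A_\infty$-quasi-isomorphisms $A\rightsquigarrow(H,b)$ and $(H,b')\rightsquigarrow A'$. Here we impose no unit conditions. The given zig-zag yields an $A_\infty$-isomorphism $(H,b)\rightsquigarrow(H,b')$ whose linear part is the identity. In other words, $b$ and $b'$ are gauge equivalent Maurer--Cartan elements of the Lie algebra
\[
\mathfrak g=\prod_{n\geq2}\operatorname{Hom}\bigl((sH)^{\otimes n},sH\bigr),
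\]
filtered by arity. Both lie in the subalgebra $\mathfrak h$ of $\Gamma$-graded operations.

For $x\in\mathfrak g$ and homogeneous inputs $h_i$ of degrees $\gamma_i$, let $r(x)(h_1,\dots,h_n)$ be the component of $x(h_1,\dots,h_n)$ of degree $\gamma_1\cdots\gamma_n$. For $y\in\mathfrak h$ we clearly have $r(x\circ_iy)=r(x)\circ_iy$. We also have $r(y\circ_ix)=y\circ_ir(x)$, by cancellation in the group $\Gamma$. Thus $r$ is a retraction of filtered $\mathfrak h$-modules. By Theorem \ref{cprw}, $b$ and $b'$ are gauge equivalent in $\mathfrak h$. Composing, we obtain a $\Gamma$-graded $A_\infty$-quasi-isomorphism $A\rightsquigarrow A'$ which induces $u$.

It remains to replace this map by a zig-zag of unital maps. It makes $A'$ into an $A_\infty$-module over $A$. The unnormalized bar construction $M=A\otimes T(sA)\otimes A'$ is then a unital $\Gamma$-graded dg $(A,A')$-bimodule. Filtering by bar length gives $H_*(M)\cong H\otimes_HH$. So, for the cycle $z=1\otimes1$, the maps $a\mapsto az$ and $a'\mapsto za'$ are quasi-isomorphisms, and $[a][z]=[z]\,u[a]$. Form the triangular matrix algebra
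\[
\begin{pmatrix}A&s^{-1}M\\0&A'\end{pmatrix}
\]
and add to its differential the commutator with $s^{-1}z$. Its projections to $A$ and $A'$ have as kernels the shifted cones of these two quasi-isomorphisms. Its non-negative truncation therefore gives the required zig-zag.
\end{proof}

The next lemma concerns simplicial $\Gamma$-graded algebras with a graded surjection onto the constant algebra $\Q[\Gamma]$. All completions are taken degreewise.

\begin{lemma}\label{complete} ${}$
\begin{enumerate}
\item Let $A\to A'$ be a weak equivalence over $\Q[\Gamma]$. Suppose that each $A_k$ and each $A'_k$ is a free algebra or the group algebra of a free group. Then the map is a weak equivalence on $J^n/J^{n+1}$ for all $n$.
\item If a morphism $\widehat A\to\widehat{A'}$ is a surjective weak equivalence on $J^n/J^{n+1}$ for all $n$, then $A^\sharp\to A'^\sharp$ is a trivial fibration of simplicial groups.
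\end{enumerate}
\end{lemma}

\begin{proof}
(1) One-sided ideals in these algebras are free modules \cite{L69}. Hence $J^{n+1}=J\otimes_AJ^n$ in each simplicial degree, and the diagonal of the bar construction $B(J,A,J^n)$ maps to $J^{n+1}$ by a weak equivalence. Our map is a weak equivalence on $J$ by the five lemma. By induction it is one on each $J^n$, and so on each $J^n/J^{n+1}$.

(2) By completeness the morphism is surjective. In each $\Gamma$-degree its kernel $L$ is the limit of a tower of surjections of acyclic simplicial vector spaces, so $L$ is acyclic. Thus $A^\sharp\to A'^\sharp$ is surjective with contractible kernel $1+L_e$.
\end{proof}

Choose a free simplicial group $\cK$ with a trivial fibration $\cK\to G$. By a \emph{model} of $X$ we mean a free simplicial group $\cG$ with $\W\cG\simeq X$, together with a surjection $\cG\to\cK$ that induces the given identification $\pi_0\cG=G$. To obtain one, lift the map from the Kan loop group to $G$ through $\cK$, and factor the lift as a free trivial cofibration followed by a fibration. The surjection $\cG\to\cK$ splits in each degree. All these groups map onto $\Gamma$, so the constructions of section 3 apply to them.

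For $n\geq1$, let $D^n$ be the free simplicial group on the pointed simplicial set $\Delta^n/\Lambda^n_0$. A homomorphism from $D^n$ to a simplicial group $\mathcal Z$ is the same as an element of $\cN_n\mathcal Z$. If $\cG$ is a model of $X$, then so is the free product of $\cG$ with any family of the $D^n$, mapped trivially to $\cK$. We call this \emph{adding discs}. The kernel of $F*F(S)\to\Gamma$, where $S$ maps trivially, is the free product of $R$ and the free group on $\Gamma\times S$. So each disc $D^n$ adds to the complex $\cN P(\cG)$ a direct summand $\Q[\Gamma]\xrightarrow{\ \cong\ }\Q[\Gamma]$ in degrees $n$ and $n-1$.

\begin{proposition}\label{iso}
Under the hypotheses of Theorem \ref{general}, there are models $\cG$ of $X$ and $\cH$ of $Y$ and an isomorphism $\hQ[\cH]\to\hQ[\cG]$ which commutes with the simplicial operators and with the maps to $\hQ[\cK]$.
\end{proposition}

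\begin{proof}
\emph{Step 1: a morphism.} Start with any models $\cG$ and $\cH$. By Proposition \ref{lift} and section \ref{graded}, there are a cofibrant, degreewise free, $\Gamma$-graded simplicial algebra $B$ and graded weak equivalences
\[
\Q[\cG]\xleftarrow{\ p\ }B\xrightarrow{\ q\ }\Q[\cH]
\]
which induce the same map $B\to\Q[G]$. Since $\Q[\cK]\to\Q[G]$ is a trivial fibration, the two composites $B\to\Q[\cK]$ are homotopic. Since $\Q[\cH]\to\Q[\cK]$ is a fibration, we may change $q$ by a homotopy so that they are equal. Now factor $p$ as a free trivial cofibration followed by a fibration, and extend $q$ over $\Q[\cK]$ by lifting. We may thus assume that $p$ is surjective.

By Lemma \ref{complete}, the map $B^\sharp\to\cG^\sharp$ is a trivial fibration. As $\cG$ is cofibrant, the inclusion $\cG\to\cG^\sharp$ lifts to $B^\sharp$. This gives a section $\sigma$ of $\widehat p$. The morphism
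\[
\varphi=\widehat q\,\sigma:\hQ[\cG]\to\hQ[\cH]
\]
commutes with the maps to $\hQ[\cK]$, and $P(\varphi)$ is a weak equivalence by Lemma \ref{complete}(1).

\emph{Step 2: a surjection.} The kernel of $\hQ[\cH]_e\to\hQ[\cK]_e$ maps onto the kernel of $P(\cH)\to P(\cK)$, because $\cH\to\cK$ splits degreewise. For each $n\geq1$ and each $v$ in $\cN_n$ of the second kernel, choose a lift $\tilde v$ in $\cN_n$ of the first. Add a disc $D^n$ to $\cG$, and extend $\varphi$ over it using $1+\tilde v\in\cN_n\cH^\sharp$.

After this, $\varphi$ still commutes with the maps to $\hQ[\cK]$, and $P(\varphi)$ is still a weak equivalence. Since $P(\cG)\to P(\cK)$ is onto, $\cN_nP(\varphi)$ is now onto for all $n\geq1$. It is then onto for $n=0$ as well, because it is an isomorphism on $H_0$.

\emph{Step 3: a free kernel.} Let $L$ be the kernel of $P(\varphi)$, which is acyclic. For a free group $F$ mapping onto $\Gamma$, write $I(F)$ for the augmentation ideal of $\Q[F]$. There is an exact sequence of left $\Q[\Gamma]$-modules
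\[
0\to P(F)\to I(F)/J\,I(F)\to I(\Gamma)\to0,
\]
whose middle term is free on a basis of $F$. This sequence depends only on the graded algebra $\Q[F]/J^2$ over $\Q[\Gamma]$, so it is natural for morphisms. Hence in each degree $L$ is the kernel of a surjection of free modules, and is projective.

It follows that $\cN L$ is a direct sum of complexes $L_n'\xrightarrow{\cong}L_n'$ in degrees $n$ and $n-1$, for $n\geq1$, with each $L_n'$ projective. For every $n$, add to $\cG$ a sufficiently large infinite family of discs $D^n$, and let $\varphi$ send them to $1$. By the Eilenberg swindle, we may then assume that every $L_n'$ is free.

\emph{Step 4: an isomorphism.} The map $P(\varphi)$ is a surjective weak equivalence, and so are its tensor powers over $\Q$. By Lemma \ref{complete}(2), the map $\cG^\sharp\to\cH^\sharp$ is a trivial fibration. As $\cH$ is cofibrant, $\varphi$ has a section $\psi$, which necessarily commutes with the maps to $\hQ[\cK]$.

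The existence of this section shows that $(\ker\varphi)_e$ maps onto $L$. For each $v$ in a basis of $L_n'$, choose a lift $\tilde v\in\cN_n(\ker\varphi)_e$. Add a disc $D^n$ to $\cH$, and extend $\psi$ over it using $1+\tilde v$. These elements map to $1$ in $\cK^\sharp$, so the extension $\psi'$ commutes with the maps to $\hQ[\cK]$. The map $P(\psi')$ is the isomorphism $P(\cH)\oplus L\to P(\cG)$ determined by the splitting $P(\psi)$. Hence $\psi'$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Theorem \ref{polar} in each simplicial degree to the isomorphism of Proposition \ref{iso}. The resulting group-like isomorphisms commute with the simplicial operators, by part (2) of that theorem. They commute with the maps to $\hQ[\cK]$, by parts (1) and (2). We obtain an isomorphism of simplicial groups $\widehat\cH\cong\widehat\cG$ over $\widehat\cK$, and hence an isomorphism
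\[
\cH^*:=\cK\times_{\widehat\cK}\widehat\cH\ \cong\ \cK\times_{\widehat\cK}\widehat\cG=:\cG^*
\]
over $\cK$.

We claim that $\W\cG\to\W\cG^*$ is a $\pi_1$-rational homotopy equivalence. Let $\cR_\cG$ and $\cR_\cK$ be the kernels of the maps from $\cG$ and $\cK$ to $\Gamma$. They are degreewise free. The surjection $\cR_\cG\to\cR_\cK$ models the map $X_N\to BN$, where $X_N$ is the covering of $X$ with fundamental group $N$. The fiber of this map is $\tilde X$. The surjection splits degreewise, so it remains onto after completion.

Both $\cG$ and $\cG^*$ map onto $\cK$, and the induced map of kernels is
\[
\ker(\cR_\cG\to\cR_\cK)\to\ker(\widehat\cR_\cG\to\widehat\cR_\cK).
\]
By Theorem \ref{bk}, this map models the rationalization of $\tilde X$. Since $\W\cK\simeq BG$, the claim follows.

By \eqref{tor}, the $G$-modules $H_i(\tilde X;\Q)$ and $H_i(\tilde Y;\Q)$ are isomorphic. So $N$ acts nilpotently on the latter, and the claim also holds for $\cH$. The zig-zag
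\[
X\simeq\W\cG\to\W\cG^*\cong\W\cH^*\leftarrow\W\cH\simeq Y
\]
lies over $\W\cK$, so it induces the identity of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A $\pi_1$-rational homotopy equivalence induces a quasi-isomorphism on $A(-)$ by \cite{RWZ19}. The induced map on loop space homology is a map of Hopf algebras, so (1) implies (2). The summand $H_*(\Omega_gX;\Q)$ consists of the classes $x$ whose coproduct has component $x\otimes g$ in $H_*\otimes H_0$, so (2) implies (3). Finally, (3) implies (1) by Theorem \ref{general} with $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Given a marked $\Omega$-equivalence between $X$ and $Y$, use it to identify both fundamental groups with $G$. Let $u$ be the induced map on homology. In case (1), apply Theorem \ref{general} with $N=G$.

In case (2), the vector space $U=H_n(\Omega_eX;\Q)$ is finite dimensional and stable under conjugation by $G\subset H_0$. The same is therefore true of $u(U)$. Consider the set of $h\in G$ such that $u(U)$ has a nonzero projection to $H_n(\Omega_hY;\Q)$. It is finite and closed under conjugation, so it lies in $\FC(G)$. Since $H_n(\Omega_gX;\Q)=Ug$ and $u(Ug)=u(U)g$, the map $u$ preserves the $G/\FC(G)$-grading. Now apply Theorem \ref{general} with $N=\FC(G)$.
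\end{proof}

For some groups even the marking is automatic.

\begin{corollary}
Let $\pi_1X$ be a nonabelian free group or the fundamental group of a closed orientable surface of genus at least two, and let $\tilde X$ have finite type. A space $Y$ is $\pi_1$-rationally equivalent to $X$ if and only if $C_*(X;\Q)$ and $C_*(Y;\Q)$ are connected by a zig-zag of $\Omega$-quasi-isomorphisms of connected dg coassociative coalgebras.
\end{corollary}

\begin{proof}
The ``only if'' part is in \cite{RWZ19}. Conversely, such a zig-zag gives an isomorphism of augmented algebras $\Q[\pi_1Y]\cong\Q[\pi_1X]$. The group $\pi_1X$ is orderable, so its elements are the only units of augmentation $1$ in $\Q[\pi_1X]$. The image of $\pi_1Y$ therefore lies in $\pi_1X$. It is a basis of the group algebra, so it equals $\pi_1X$. Since $\FC(\pi_1X)=1$, Theorem \ref{rigid}(2) applies.
\end{proof}

\section{The coassociative chains problem}

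We now prove Theorem \ref{counter}. The examples come from two classical ways of changing an algebra without changing its crossed product with a group: twisting by a bicharacter, which is a special case of Zhang's twists \cite{Z96}, and Galois descent. We arrange that the twisted algebra is again commutative.

In this section a \emph{$G$-coalgebra} is a simply connected graded coalgebra with zero differential, on which $G$ acts by automorphisms. Call two $G$-coalgebras $C$ and $C'$ \emph{cobar-isomorphic} if there is an isomorphism of dg algebras $\Omega C\rtimes G\cong\Omega C'\rtimes G$ which is the identity on $\Q[G]$.

\begin{lemma}\label{realize} ${}$
\begin{enumerate}
\item If $C$ and $C'$ are cobar-isomorphic cocommutative $G$-coalgebras, then there are spaces $X$ and $Y$ with fundamental group $G$, related by a marked $\Omega$-equivalence, with $H_*(\tilde X;\Q)\cong C$ and $H_*(\tilde Y;\Q)\cong C'$ as coalgebras.
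\item Let $K$ be a subgroup of $G$. If $C$ and $C'$ are cobar-isomorphic $K$-coalgebras, then so are the $G$-coalgebras $\operatorname{Ind}C$ and $\operatorname{Ind}C'$, where $\operatorname{Ind}C=\Q\oplus(\Q[G]\otimes_{\Q[K]}\bar C)$ is the wedge of copies of $C$ indexed by $G/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Omega C=U\mathcal LC$, where $\mathcal LC$ is Quillen's free dg Lie algebra on $C$. Let $\mathfrak l$ be the simplicial Lie algebra obtained from $\mathcal LC$ by the left adjoint of $\cN$. Let $\cG_C$ be the simplicial group of group-like elements of $\widehat U\mathfrak l$. By \cite[Part I]{Q69}, the space $\W\cG_C$ is simply connected with rational homology coalgebra $C$, and the natural maps
\[
\cN\Q[\cG_C]\to\cN\widehat U\mathfrak l\leftarrow\cN U\mathfrak l\leftarrow U\mathcal LC
\]
are quasi-isomorphisms. By naturality they are $G$-equivariant. So for $X=\W(\cG_C\rtimes G)$, the dg algebra $A(X)$ is quasi-isomorphic to $\Omega C\rtimes G$ through the identity on $H_0=\Q[G]$. Define $Y$ in the same way from $C'$.

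(2) Comparing universal properties shows that $\Omega(\operatorname{Ind}C)\rtimes G$ is the pushout of dg algebras $(\Omega C\rtimes K)*_{\Q[K]}\Q[G]$.
\end{proof}

Let $K$ be a group and $C$ a $K$-coalgebra. Suppose that $C$ has a $K$-stable coalgebra grading by an abelian group $\Lambda$, and let $c:\Lambda\times\Lambda\to\{\pm1\}$ be bimultiplicative. Let $C^c$ be the $K$-coalgebra obtained by multiplying the component of the coproduct in $C_\alpha\otimes C_\beta$ by $c(\alpha,\beta)$.

\begin{lemma}\label{sign}
Suppose that there is a homomorphism $z$ from $\Lambda$ to the center of $K$ such that $z(\alpha)$ acts on $C_\beta$ by $c(\alpha,\beta)$. Then $C$ and $C^c$ are cobar-isomorphic.
\end{lemma}

\begin{proof}
Define $\theta:\Omega C^c\rtimes K\to\Omega C\rtimes K$ to be the identity on $K$, and put $\theta(x)=x\,z(\alpha)$ for each generator $x\in s^{-1}\bar C_\alpha$. This is well defined because $z(\alpha)$ is central, and it is an isomorphism of graded algebras. For generators $x'$ and $x''$ of degrees $\alpha$ and $\beta$ we have
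\[
\theta(x')\theta(x'')=c(\alpha,\beta)\,x'x''z(\alpha+\beta).
\]
Since $c^2=1$, this says that $\theta$ commutes with the differentials.
\end{proof}

Next let $t$ be a central element of $K$ of prime order $p$. Let $\mathbb F/\Q$ be a cyclic extension of degree $p$, with Galois group generated by $\sigma$. For a $K$-coalgebra $C$, let $C^{\mathbb F}$ be the fixed points of $t\otimes\sigma$ on $C\otimes\mathbb F$. This is a $K$-coalgebra by Galois descent, and it is cocommutative if $C$ is.

\begin{lemma}\label{galois}
The $K$-coalgebras $C$ and $C^{\mathbb F}$ are cobar-isomorphic.
\end{lemma}

\begin{proof}
Put $A=\Omega C\rtimes K$, and let $\tau(y)=t\,\sigma(y)\,t^{-1}$ for $y\in A\otimes\mathbb F$. Since $t$ is central in $K$, the fixed algebra of $\tau$ is $\Omega C^{\mathbb F}\rtimes K$. Let $\lambda$ generate a normal basis of $\mathbb F$, and put $w=\sum_{j=0}^{p-1}\sigma^j(\lambda)\,t^{-j}$. The matrix $(\sigma^{i+j}\lambda)$ is invertible, so $w$ is a central unit of $\mathbb F[K]$. Moreover $\sigma(w)=wt$, so $\sigma(wyw^{-1})=w\,\tau(y)\,w^{-1}$. Thus conjugation by $w$ takes the fixed algebra of $\tau$ isomorphically onto $A$, and it is the identity on $\Q[K]$.
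\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We first construct two families of examples. In each of them $K$ is a subgroup of $G$, the element $t$ is central in $K$, and $C$ is dual to a finite dimensional commutative algebra $B$.

\emph{First family.} Let $V\neq0$ be a finite dimensional rational representation of $K$ on which $t$ acts by $-1$, with an invariant positive definite form $\langle\ ,\ \rangle$. Let $B^2=\Q a\oplus V$ and $B^4=\Q\omega$, with $K$ fixing $a$ and $\omega$, and set
\[
a^2=\omega,\qquad av=0,\qquad vv'=\langle v,v'\rangle\,\omega\qquad(v,v'\in V).
\]
Grade $B$ by $\Lambda=\Z\times\Z/2$, placing $a$, $V$ and $\omega$ in degrees $(1,0)$, $(1,1)$ and $(2,0)$. Lemma \ref{sign} applies with $z(n,\epsilon)=t^n$ and $c((n,\epsilon),(n',\epsilon'))=(-1)^{n\epsilon'}$. The twist only changes the sign of the products $vv'$, so $C^c$ is cocommutative.

The reduced coproduct of a class of degree $4$ is a symmetric tensor. In $\operatorname{Ind}C$, some nonzero class has a semidefinite reduced coproduct. In $\operatorname{Ind}C^c$, every nonzero class has an indefinite one. So these coalgebras are not isomorphic.

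\emph{Second family.} Let $t$ have prime order $p$, and let $S$ be a nonempty finite $K$-set on which $t$ has no fixed point. Let $B$ be the rational cohomology of a wedge of copies of $\mathbb CP^2$ indexed by $S$. Then $B^2$ and $B^4$ are copies of the algebra $\Q^S$, and $B^2\times B^2\to B^4$ is its multiplication. Choose $\mathbb F$ as in Lemma \ref{galois}. The dual of $C^{\mathbb F}$ has the same description, with $\Q^S$ replaced by $\mathbb F^{|S|/p}$.

In both cases, the reduced coproduct of a class of degree $4$ is a bilinear form $(v,v')\mapsto\ell(vv')$ on the algebra, and its radical is an ideal. So in $\operatorname{Ind}C^{\mathbb F}$ the rank of every such coproduct is divisible by $p$, while $\operatorname{Ind}C$ has one of rank $1$. Again the coalgebras are not isomorphic.

\emph{Proof of (1).} The group $G$ has an element $t$ of infinite order or of prime order. Put $K=\langle t\rangle$. Use the first family with $V=\Q$ in the former case, and the second family with $S=K$ in the latter. Then apply Lemma \ref{realize}.

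\emph{Proof of (2).} It suffices to produce one of the families with $K$ of finite index in $G$. Let $G_0$ be a subgroup of finite index which is residually a finite $2$-group, and choose $1\neq t\in\FC(G)$. The centralizer of any power of $t$ has finite index.

If $t$ has finite order, replace it by a power of prime order and let $K$ be its centralizer. Since $G$ is residually finite, $t$ survives in a finite quotient $S$ of $K$, and we use the second family.

If $t$ has infinite order, replace it by a nontrivial power lying in $G_0$, and let $K$ be its centralizer in $G_0$. Then $t$ survives in a finite $2$-group quotient of $K$. After passing to a further power of $t$, its image is a central involution. We use the first family, with $V$ the $(-1)$-eigenspace of $t$ in the regular representation of this quotient.

\emph{Proof of (3).} Let $B$ be the subalgebra of
\[
\Q[e_1,e_2,e_3]/(e_i^2)\otimes\Q[f_1,f_2,f_3]/(f_j^2)
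\]
spanned by the monomials $e_Sf_T$ with $|S|=|T|$, placed in degree $2|S|$. Grade it by multidegree in $\Lambda=\Z^3\times\Z^3$. For $\alpha\in\Z^3$ put $n(\alpha)=\alpha_1+\alpha_3$ and $m(\alpha)=\alpha_2+\alpha_3$. Let the generators $t_1$ and $t_2$ of $G=\Z^2$ act in multidegree $(\beta,\beta')$ by $(-1)^{m(\beta)}$ and $(-1)^{m(\beta')}$. Lemma \ref{sign} applies to the dual coalgebra, with
\[
z(\alpha,\alpha')=t_1^{n(\alpha)}t_2^{n(\alpha')},\qquad
c\bigl((\alpha,\alpha'),(\beta,\beta')\bigr)=(-1)^{n(\alpha)m(\beta)+n(\alpha')m(\beta')}.
\]
For distinct standard basis vectors $\alpha,\beta$ of $\Z^3$, the integer $n(\alpha)m(\beta)-n(\beta)m(\alpha)$ is odd. So after twisting, the $e_i$ anticommute with one another, the $f_j$ anticommute with one another, and each $e_i$ still commutes with each $f_j$. The twisted algebra $B^c$ is therefore commutative.

For $x=\sum x_{ij}e_if_j$, the cube $x^3$ is $6\operatorname{per}(x_{ij})$ times a generator of the top degree in $B$, and $6\det(x_{ij})$ times a generator in $B^c$. No linear substitution over $\mathbb C$ takes the $3\times3$ permanent to the determinant \cite{MM61}. Hence $B\otimes\mathbb C$ and $B^c\otimes\mathbb C$ are not isomorphic, and Lemma \ref{realize} completes the proof.
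\end{proof}

The sign in the last example, which no rescaling of the $x_{ij}$ can remove, is the one familiar from the Mermin--Peres square \cite{M90}.

\begin{remark}
The first family with $G=K=\Z$ and $V=\Q$ is realized by closed manifolds. Let $M_+$ and $M_-$ be the mapping tori of diffeomorphisms of $\mathbb CP^2\#\mathbb CP^2$ and $\mathbb CP^2\#\overline{\mathbb CP}{}^2$ which act on $H^2$ by $\operatorname{diag}(1,-1)$. Such diffeomorphisms come from complex conjugation on the second summand.

The cohomology ring of each of these $4$-manifolds is a complete intersection, and it determines the minimal model. This model has two generators in degree $2$, two in degree $3$, and no nonzero cocycles of degree $3$. An automorphism of it is thus determined by its effect on $H^2$. It follows that $M_+$ and $M_-$ are $\pi_1$-rationally equivalent to the spaces constructed above from $C$ and $C^c$. So these two closed $5$-manifolds have fundamental group $\Z$ and $\Omega$-quasi-isomorphic rational chains, although their universal covers are not rationally equivalent.
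\end{remark}

\end{document}
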